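\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The geometry of simultaneous approximation in the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limani proved that every measurable subset of the unit circle splits into a set of rigidity and a set of simultaneous approximation for a given weighted Bloch space. We identify the two parts geometrically, for every weight, by a condition on the lengths and the nesting of the gaps of compact subsets. We also obtain non-tangential limits on the whole rigid part, and the Khinchin--Ostrowski property without a boundedness assumption. A compact set admits simultaneous approximation in the Bloch space precisely when its complement carries exponentially smooth measures of arbitrarily large mass, which answers a question of Makarov. As applications, we find the sharp entropy condition for each weight, show that no entropy condition is a characterization, and describe the subsets of the circle that are removable for holomorphic functions with integrable derivative.
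\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simultaneous approximation in the Bloch space}
Let $\D$ be the unit disc and $\T$ the unit circle. On some sets $E\subset\T$ of positive measure, analytic polynomials can approach one prescribed function while approaching an unrelated function in the Bloch norm. On other sets, either limit determines the other. Our purpose is to decide, from the geometry of $E$, which of these occurs.

\subsection{Notions and framework}
All sets are Lebesgue measurable, $dm$ is normalized arc length, and $|E|=m(E)$. We say that $E$ \emph{almost contains} $F$ if $|F\setminus E|=0$. A \emph{majorant} is a continuous non-decreasing function $w:(0,1]\to(0,1]$, normalized by $w(1)=1$, such that $w(t)/t^a$ is non-increasing for some $0<a<1$. Put
\[
[f]_w=\sup_{z\in\D}\frac{(1-|z|)|f'(z)|}{w(1-|z|)},\qquad \|f\|_w=|f(0)|+[f]_w,
\]
and let $\B_0(w)$ be the closure of the analytic polynomials in this norm. The choice $w=1$ gives the little Bloch space $\B_0$.

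Following \cite{L}, we give $\B_0(w)\oplus L^\infty(E)$ the product of the norm topology and the weak-star topology, and let $\Po_E$ be the topological closure of the pairs $(Q,Q)$ with $Q$ an analytic polynomial. The set $E$ is an \emph{SA-set} if $\Po_E$ is the whole space. It is a \emph{set of rigidity} if $(0,f^*)\in\Po_E$ forces $f^*=0$. A compact set $K$ is a \emph{uniform SA-set} if the pairs $(Q,Q)$ are norm dense in $\B_0(w)\oplus C(K)$. Uniform SA-sets are SA-sets, since $C(K)$ is weak-star dense in $L^\infty(K)$.

\subsection{Background}
Given a non-increasing $\phi:(0,1]\to(0,\infty)$, we say that a compact set has \emph{finite $\phi$-entropy} if its complementary arcs $I_k$ satisfy $\sum_k|I_k|\phi(|I_k|)<\infty$. For the Bergman spaces, Khrushchev \cite{Kh} showed that simultaneous approximation fails exactly when the set contains a compact subset of positive measure and finite $\log(e/t)$-entropy. Malman \cite{Mal} described the corresponding Thomson decomposition in terms of such subsets. Makarov \cite{Mak1} asked for a description in the Bloch space and suggested a link with supports of smooth measures, see \cite[Section 1.3]{L}. The closest result to ours is the following.

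\begin{thm}[Limani, {\cite[Theorems 2.1 and 2.2]{L}}]\label{T:Limani}
Every set $E$ splits into a set of rigidity $A$ and an SA-set $S$ for $\B_0(w)$, with $\Po_E=\Po_A\oplus L^\infty(S)$. There are SA-sets of positive measure if and only if $\int_0^1w^2(t)\,dt/t=\infty$.
\end{thm}

The partition comes from an exhaustion argument, which does not identify $A$. The criterion given in \cite{L} is the dual one: $E$ fails to be an SA-set when it carries a non-zero function whose Cauchy transform lies in the dual of $\B_0(w)$. For such $E$ it is shown there that $(f,0)\in\Po_E$ implies $f=0$, provided that $f$ is bounded. On the geometric side, \cite[Theorem 2.7]{L} gives rigidity for $\B_0$, with non-tangential limits, for sets of finite $\log\log(e^2/t)$-entropy.

The existence of SA-sets has since been established in the ball and in Beurling--Sobolev spaces \cite{CEZ1,CEZ2}, and related uniqueness problems in weighted $\ell^2$-spaces were solved by potential theory in \cite{BLM}. We know of no earlier geometric characterization in the Bloch space.

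\section{Main results}

\subsection{A geometric structural theorem}
For $0\le\alpha<1$, let $\Dy^\alpha$ be the grid of half-open dyadic arcs, rotated by $e^{2\pi i\alpha}$. Arcs of generation $n\geq0$ have length $2^{-n}$. We write $I_\pm$ for the halves of an arc $I$, and $\widehat I$ for the parent of a dyadic arc.

Fix one such grid $\Dy$, and let $F$ be compact with $|F|>0$. The \emph{gaps} of $F$ are the maximal arcs $J\in\Dy$ with $|J\cap F|=0$. The \emph{depth} and the \emph{weighted length} of a gap are
\[
d(J)=\#\{\text{gaps }L:\widehat J\subseteq\widehat L\},\qquad \ell_J=2^{d(J)}|J|.
\]
A \emph{mass distribution} is a function $\mu:\Dy\to[0,\infty)$ with $\mu(I)=\mu(I_+)+\mu(I_-)$.

\begin{definition}
The set $F$ is a \emph{$w$-Jensen set} if, for some grid and some mass distribution $\mu$,
\begin{gather}
\sum_J \ell_J\,w(|J|)\exp\big(-\mu(\widehat J)/\ell_J\big)<\infty,\tag{J1}\label{J1}\\
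\lim_{n\to\infty}\sum_{d(J)=n}\ell_J=0.\tag{J2}\label{J2}
\end{gather}
\end{definition}

When $w=1$, condition \eqref{J2} follows from \eqref{J1}. A simple sufficient condition, for every $w$, is $\sum_J\ell_J/d(J)<\infty$. Both facts are checked in Section \ref{S:trees}. Our main result reads as follows.

\begin{thm}\label{T:main}
Let $w$ be a majorant and $E\subseteq\T$ a set. Let $A$ be the essential union of the $w$-Jensen sets almost contained in $E$, and let $S=E\setminus A$.
\begin{enumerate}
\item[(i)] $S$ is an SA-set for $\B_0(w)$, and $\Po_E=\Po_A\oplus L^\infty(S)$.
\item[(ii)] If $(f,f^*)\in\Po_A$, then $f$ has non-tangential limit $f^*$ a.e.\ on $A$.
\end{enumerate}
For almost every $\alpha$, the Jensen sets of the single grid $\Dy^\alpha$ give the same set $A$.
\end{thm}

In particular, $A$ is the largest set of rigidity in $E$, so this is the partition of Theorem \ref{T:Limani}. Part (ii) is a Bloch counterpart of the theorem of Aleman, Richter and Sundberg \cite{ARS}. We also obtain the analogue of Khrushchev's theorem.

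\begin{cor}\label{C:KO}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $E$ is not an SA-set for $\B_0(w)$.
\item[(ii)] $E$ almost contains a $w$-Jensen set.
\item[(iii)] $E$ has the Khinchin--Ostrowski property: $(f,0)\in\Po_E$ implies $f=0$.
\end{enumerate}
If they hold, then polynomials $Q_n$ with $\sup_n[Q_n]_w<\infty$ and $Q_n\to0$ weak-star in $L^\infty(E)$ tend to zero locally uniformly in $\D$.
\end{cor}

\subsection{Compact sets and smooth measures}
For a non-empty compact set $K$ we have a quantitative result on the extremal problem
\[
\gamma_w(K)=\sup\{|Q(0)|:Q\text{ a polynomial},\ [Q]_w\le1,\ |Q|\le1\text{ on }K\}.
\]
We compare it with two real-variable quantities. Call a finite positive measure $\mu$ on $\T$ \emph{exponentially smooth} if
\[
|\mu(I)-\mu(I')|\le |I|\,w(|I|)\,e^{-\mu(I)/|I|}
\]
for every ordered pair of adjacent half-open arcs of equal length. Let $\Sigma_w(K)$ be the supremum of $\mu(\T)$ over such measures whose closed support misses $K$. No grid is involved here.

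The second quantity is computed by a recursion. A \emph{step function of order $n$} is a function that is constant on the arcs of generation $n$. If $G$ is one, with values in $[1,\infty]$, let $M[G](I)$ be its value on $I$ when $I$ has generation at least $n$. For larger arcs set
\begin{equation}\label{E:rec}
M[G](I)=\min\Big\{\sqrt{M[G](I_+)\,M[G](I_-)},\ \ w(|I|)+\min_\pm M[G](I_\pm)\Big\}.
\end{equation}
This is monotone in $G$ and does not depend on the choice of $n$. Let $G_n^\alpha$ equal $1$ on the arcs of generation $n$ in $\Dy^\alpha$ that meet $K$, and $\infty$ elsewhere. We denote by $M^\alpha(K)$ the increasing limit of $M[G_n^\alpha](\T)$.

\begin{thm}\label{T:compact}
With constants depending only on $w$,
\[
\gamma_w(K)\asymp\inf_\alpha M^\alpha(K)\asymp\int_0^1M^\alpha(K)\,d\alpha,
\qquad 1+\log\gamma_w(K)\asymp1+\Sigma_w(K).
\]
These quantities are infinite if and only if $K$ is a uniform SA-set for $\B_0(w)$. For $w=1$, this happens if and only if $K$ is an SA-set.
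\end{thm}

We do not know whether one prescribed grid always suffices to detect SA-sets.

\subsection{Entropy conditions}
The critical gauge turns out to be $\log\sigma$, where
\[
\sigma(t)=2+\int_t^1\frac{w^2(s)}{s}\,ds.
\]

\begin{thm}\label{T:entropy}
Let $\phi:(0,1]\to(0,\infty)$ be non-increasing.
\begin{enumerate}
\item[(i)] If $\liminf_{t\to0}\phi(t)/\log\sigma(t)>0$, then every compact set of finite $\phi$-entropy is a set of rigidity for $\B_0(w)$.
\item[(ii)] If this lower limit is zero, then there are uniform SA-sets for $\B_0(w)$ of finite $\phi$-entropy and of measure arbitrarily close to $1$.
\item[(iii)] If $\phi$ is unbounded, then some compact set of rigidity of positive measure almost contains no compact set of positive measure and finite $\phi$-entropy.
\end{enumerate}
\end{thm}

The case $\phi=1$ is the second statement of Theorem \ref{T:Limani}. For $w=1$, part (i) is due to Limani, and (ii) shows that his $\log\log$ condition is optimal. For $w(t)=\log^{-1/2}(e/t)$ the critical gauge is a triple logarithm. By (ii) and (iii), no entropy condition on subsets characterizes SA-sets when $\sigma$ is unbounded. For $\B_0$ this was expected in \cite[Section 2.4]{L}.

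\subsection{Removable sets}
A compact set $K$ is \emph{removable for $W^1_a$} if every holomorphic function on $\C\setminus K$ with area integrable derivative is constant. Compact SA-sets for $\B_0$ are removable \cite[Corollary 2.5]{L}. The next result shows that removability corresponds to taking $\mu=0$ in \eqref{J1}, and that the two classes differ.

\begin{thm}\label{T:rem}
A compact set $K\subseteq\T$ of positive measure is non-removable for $W^1_a$ if and only if it almost contains a compact set of positive measure whose gaps, in some grid, satisfy
\[
\sum_J2^{d(J)}|J|<\infty.
\]
There is a removable compact set of positive measure which is a set of rigidity for $\B_0$.
\end{thm}

Discrepancies between one-sided and two-sided problems in other spaces appear in \cite{Kh,LP,BLM}.

\subsection{Organization and notation}
Section \ref{S:model} relates Bloch functions to the recursion \eqref{E:rec}. Theorem \ref{T:compact} is proved in Section \ref{S:compact}, Theorem \ref{T:main} and its corollary in Section \ref{S:main}, and the applications in Sections \ref{S:entropy} and \ref{S:rem}.

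The use of dyadic martingales for Bloch functions goes back to Makarov \cite{Mak2}. Averaging over grids is due to Garnett and Jones \cite{GJ}, and was brought to the Zygmund class in \cite{NS}. Hu and Zhou \cite{HZ} recently used shifted grids, with martingales chosen inductively between given bounds, to describe the closure of $H^\infty$ in the Bloch space. Here we discretize $\log|f|$ rather than $f$, which leads to the geometric mean in \eqref{E:rec}.

Constants in $\lesssim$ and $\asymp$ depend only on $w$ unless otherwise indicated. We write $P_z$ for the Poisson kernel, $P[h]$ for the Poisson integral, $dA$ for area measure, and $\dist$ for normalized arc distance. The mean of a function $u$ over $I$ is $u_I$. Its Haar expansion is
\[
u=u_\T+\sum_{I\in\Dy}c_I\chi_I,\qquad \chi_I=1_{I_+}-1_{I_-},\qquad c_I=u_{I_+}-u_I.
\]

\section{A dyadic model}\label{S:model}

\subsection{From polynomials to submartingales}
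Let $Q$ be a polynomial with $[Q]_w\le1$, and put $\rho=(1+|Q|^2)^{1/2}$. In the coordinates $z=e^{2\pi i(x+iy)}$ we have
\begin{equation}\label{E:grad}
y|\nabla\rho|\lesssim w(y),\qquad 0<y\le1.
\end{equation}
For any arc $I$, let $\rho_I$ be the value of $\rho$ at height $y=|I|$ above the centre of $I$. Note that $\rho_\T\asymp\rho(0)\ge|Q(0)|$.

\begin{lemma}\label{L:analysis}
In every grid there are real numbers $v_I$ such that
\begin{gather}
2v_I\le v_{I_+}+v_{I_-},\qquad v_I\le\frac1{|I|}\int_I\log\rho\,dm,\label{E:sub}\\
|v_I-\log\rho_I|+|v_{I_\pm}-v_I|\lesssim w(|I|)/\rho_I.\label{E:incr}
\end{gather}
In particular, $e^{v_I}\asymp\rho_I$ and $|e^{v_{I_\pm}}-e^{v_I}|\le C_0w(|I|)$ for a constant $C_0\ge2$.
\end{lemma}

\begin{proof}
The function $V=\log\rho$ is smooth and subharmonic. Identify $I$ with $[x_0,x_1)$, put $t=|I|$, and define
\[
v_I=\frac1t\int_IV(x,0)\,dx-\frac1t\int_0^t\!\!\int_Iy\,\Delta V\,dx\,dy.
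\]
Then \eqref{E:sub} holds because $\Delta V\ge0$. Integration by parts gives
\[
v_I=\frac1t\int_I(V-tV_y)(x,t)\,dx-\frac1t\int_0^ty\big(V_x(x_1,y)-V_x(x_0,y)\big)\,dy.
\]
On $[x_0,x_1]\times(0,t]$, \eqref{E:grad} yields $|\rho-\rho_I|\lesssim\log(et/y)$. Since $\rho\ge1$, we get $\rho_I/\rho\lesssim\log(et/y)$, and therefore
\[
y|\nabla V|\lesssim\frac{w(t)}{\rho_I}\log\frac{et}{y}.
\]
Inserting this above gives $|v_I-\log\rho_I|\lesssim w(t)/\rho_I$. The same gradient bound gives $|\log\rho_{I_\pm}-\log\rho_I|\lesssim w(t)/\rho_I$, and \eqref{E:incr} follows.
\end{proof}

\subsection{From submartingales to outer functions}

\begin{lemma}\label{L:split}
Let $b_I\in[0,\infty]$ be given for the dyadic subarcs of $I_0\in\Dy$, with $b_{I_0}<\infty$ and $2b_I\le b_{I_+}+b_{I_-}$. Then there is a dyadic martingale $(u_I)$ with
\[
u_{I_0}=b_{I_0},\qquad 0\le u_I\le b_I,\qquad |u_{I_\pm}-u_I|=\big(u_I-\min(b_{I_+},b_{I_-})\big)_+.
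\]
\end{lemma}

\begin{proof}
Given $u_I\le b_I$, subtract the stated increment on the half where $b$ is smaller (the left half in a tie), and add it on the other. If the increment is positive, the first half receives $\min b_{I_\pm}$ and the second receives $2u_I-\min b_{I_\pm}\le\max b_{I_\pm}$.
\end{proof}

Call a finite step function $u\ge0$ \emph{admissible} if $R_I=e^{u_I}$ satisfies $|R_{I_\pm}-R_I|\le2w(|I|)$ for all $I\in\Dy$. Suppose that $I$ and $I'$ are joined by a path of at most $p$ edges in the dyadic tree. Since $R\geq1$, admissibility gives
\begin{equation}\label{E:path}
|R_I-R_{I'}|\le2p,\qquad \frac1{R_I}\le\frac{1+2p}{R_{I'}},\qquad |c_I|\le\frac{2w(|I|)}{R_I}.
\end{equation}

\begin{lemma}\label{L:adm}
If $M[G](I_0)<\infty$, then there is an admissible $u$, of the same order as $G$, such that $e^{u_{I_0}}=M[G](I_0)$, $e^u\le G$ on $I_0$, and $u=u_{I_0}$ off $I_0$.
\end{lemma}

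\begin{proof}
Apply Lemma \ref{L:split} to $b=\log M[G]$. The increments vanish from the order of $G$ onwards. Suppose that the increment at $I$ is positive, and put $s=\min M[G](I_\pm)$. Then $1\le s<R_I\le s+w(|I|)$, and the values of $R$ on the halves are $s$ and $R_I^2/s$. Both differ from $R_I$ by at most $(R_I/s)(R_I-s)\le2w(|I|)$.
\end{proof}

The outer function with modulus $e^u$ may have a large derivative above the endpoints of the grid. This effect is bounded on average.

\begin{lemma}\label{L:synth}
There is a measurable function $B_\alpha(z)\geq0$, with $\int_0^1B_\alpha(z)\,d\alpha\lesssim1$ for all $z\in\D$, having the following property. If $u$ is admissible in $\Dy^\alpha$ and
\[
f=e^g,\qquad g(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,u(\zeta)\,dm(\zeta),
\]
then $(1-|z|)|f'(z)|\le B_\alpha(z)\,w(1-|z|)$.
\end{lemma}

\begin{proof}
Write $z=(1-y)\xi$ with $\xi\in\T$, and choose $k\ge0$ with $2^{-k}\le y<2^{1-k}$. Let $j(\zeta)$ be the least $j\ge0$ for which $\zeta$ and $\xi$ lie in the same arc of generation $k-j$. Let $u_k$ be the function obtained by averaging $u$ over the arcs of generation $k$, and put $R=e^{u_k(\xi)}$.

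We have $yg'(z)=\int K_zu\,dm$, where $K_z=2y\zeta/(\zeta-z)^2$ has mean zero and $|K_z|\le2P_z$. The derivatives of $K_z$ and $P_z$ along $\T$ are $O(P_z/y)$, so
\begin{equation}\label{E:kernel}
\Big|\int K_z\chi_I\,dm\Big|+\Big|\int P_z\chi_I\,dm\Big|\lesssim\frac{|I|}{y}\int_IP_z\,dm.
\end{equation}
With $j=j(\zeta)$, admissibility gives
\[
|e^{u_k(\zeta)}-R|\le4\sum_{i=1}^jw(2^{i-k})\lesssim2^{aj}w(y).
\]
By \eqref{E:path}, it follows that $|u_k(\zeta)-u_k(\xi)|\lesssim(1+j)2^{aj}w(y)/R$. If $\zeta\in I$ and $I$ has generation $k+l$, $l\geq0$, then \eqref{E:path} also gives $|c_I|\lesssim(1+j+l)w(y)/R$. Expand $u-u_k$ in Haar functions, apply \eqref{E:kernel}, and sum over $l$. The result is
\[
y|g'(z)|\lesssim\frac{w(y)}R\int(1+j)2^{aj}P_z\,dm.
\]
Next, \eqref{E:kernel} and $|c_I|\le2$ show that $P[u-u_k](z)\lesssim1$. By Jensen's inequality and \eqref{E:path},
\[
|f(z)|\lesssim\int e^{u_k}P_z\,dm\lesssim R\int(1+j)P_z\,dm.
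\]
The factor $R$ cancels in the product of these bounds. Fix $a<a'<1$. Since $1+j\lesssim2^{(a'-a)j/2}$, H\"older's inequality gives the required estimate with $B_\alpha(z)=C\int2^{a'j}P_z\,dm$.

Finally, $j(\zeta)>i$ requires an endpoint of generation $k-i$ between $\zeta$ and $\xi$. This happens for a set of $\alpha$ of measure at most $2^{k-i}\dist(\zeta,\xi)$. As $a'<1$,
\[
\int_0^1B_\alpha(z)\,d\alpha\lesssim\int\Big(1+\frac{\dist(\zeta,\xi)}{y}\Big)^{a'}P_z(\zeta)\,dm(\zeta)\lesssim1.\qedhere
\]
\end{proof}

\subsection{Trees and gaps}\label{S:trees}
A \emph{tree} is a family $\Tr\subseteq\Dy$ that contains $\T$, the parent of each of its other members, and at least one half of each member. Its gaps are the arcs $J\notin\Tr$ with $\widehat J\in\Tr$. A compact set $F$ of positive measure has the same gaps as the tree $\{I:|I\cap F|>0\}$, and agrees a.e.\ with the complement of their union.

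Consider the random walk that starts at $\T$ and moves to a uniformly chosen half belonging to $\Tr$. A step is \emph{forced} if only one half is available. Let $N$ be the total number of forced steps, and let $\nu(I)$ be the probability of visiting $I$. For $I\in\Tr$ we have $\nu(I)=2^p|I|$, where $p$ counts the forced steps on the way to $I$. Hence
\begin{equation}\label{E:walk}
\nu(\widehat J)=\ell_J,\qquad s_n:=\sum_{d(J)=n}\ell_J=\mathbb P(N\ge n).
\end{equation}
Thus \eqref{J2} says that $N<\infty$ almost surely.

\begin{lemma}\label{L:tree}
Suppose that $N<\infty$ almost surely, and let $F$ be the complement of the interiors of the gaps of $\Tr$. Then $\nu$ extends to a probability measure equivalent to $1_F\,dm$, and $F$ has the same gaps as $\Tr$.
\end{lemma}

\begin{proof}
Split the paths according to their last forced step, if any. On each of these countably many classes, the law of the walk is $2^N$ times that of the walk on the full grid. So the limit point has law $2^N1_{F\cap\{N<\infty\}}\,dm$, where $N=\sum_J1_{\widehat J}$. This function is finite a.e., because $\sum|\widehat J|\le2$. The last claim holds since $\nu(I)>0$ exactly when $I\in\Tr$.
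\end{proof}

We can now check the remarks made after the definition of Jensen sets. The arcs $\widehat J$ with $d(J)=n$ are disjoint. For $w=1$, convexity shows that they contribute at least $s_ne^{-\mu(\T)/s_n}$ to \eqref{J1}, so \eqref{J1} implies \eqref{J2}. If $\sum\ell_J/d(J)=\sum s_n/n$ is finite, then \eqref{J2} holds and $d\mu=2\log(1+N)\,d\nu$ is a finite measure. With this $\mu$, the sum in \eqref{J1} is at most $\sum s_n/n^2$.

\section{Compact sets and smooth measures}\label{S:compact}

We shall use the following estimate, valid for every arc $L$ and every dyadic length $t$:
\begin{equation}\label{E:haar}
\int_0^1\sum_{J\in\Dy^\alpha,\ |J|=t}\Big|\int\chi_J\chi_L\,dm\Big|\,d\alpha\lesssim\min\{t,|L|^2/t\}.
\end{equation}
Indeed, only arcs containing a jump of $\chi_L$ contribute, so the sum is at most $3t$. It is also at most $|L|$, and it vanishes unless $L$ contains an endpoint or a midpoint of some $J$. The latter occurs for a set of $\alpha$ of measure at most $2|L|/t$.

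\begin{proof}[Proof of Theorem \ref{T:compact}]
In Steps 1 and 4, $Q$ is a competitor for $\gamma_w(K)$, and $v_I$ comes from Lemma \ref{L:analysis}.

\proofpart{1}{$\gamma_w(K)\lesssim M^\alpha(K)$ for every $\alpha$}
The numbers $e^{v_I}/C_0$ satisfy \eqref{E:rec} with $\le$ in place of equality. For large $n$ we have $\rho\le2$ on all arcs of generation $n$ that meet $K$, so $e^{v_I}/C_0\le1$ for these arcs. Induction up the tree gives $|Q(0)|\lesssim e^{v_\T}\le C_0M[G_n^\alpha](\T)$.

\proofpart{2}{$\int_0^1M^\alpha(K)\,d\alpha\lesssim\gamma_w(K)$}
Fix $n$, and note that $M[G_n^\alpha](\T)\le n+1$. Lemma \ref{L:adm} gives admissible functions $u^\alpha$, measurable in $\alpha$, with $e^{u^\alpha}\le\min(G_n^\alpha,3n+1)$. Let $f_\alpha$ be the associated outer functions, and put $f=\int_0^1f_\alpha\,d\alpha$. Then $[f]_w\lesssim1$ by Lemma \ref{L:synth}, and
\[
f(0)=\int_0^1M[G_n^\alpha](\T)\,d\alpha.
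\]
We have $u^\alpha(\zeta)=0$ outside a set of $\alpha$ of measure at most $2^n\dist(\zeta,K)$. Hence $|f|\le P[1+3n2^n\dist(\cdot,K)]$, and the dilation $f_r(z)=f(rz)$ satisfies $|f_r|\le2$ on $K$ for $r$ close to $1$. Also $[f_r]_w\le[f]_w$, because $w(t)/t$ is non-increasing. Taylor polynomials of $f_r$ now give $f(0)\lesssim\gamma_w(K)$. Let $n\to\infty$.

\proofpart{3}{$\Sigma_w(K)\le\log M^\alpha(K)$}
Let $\mu$ be a competitor for $\Sigma_w(K)$, and put $R_I=e^{\mu(I)/|I|}$. Then $R_I^2=R_{I_+}R_{I_-}$. Smoothness, applied with the heavier half first, gives $|R_{I_+}-R_{I_-}|\le w(|I|)$. Moreover, $R_I=1$ for all small arcs meeting $K$. As in Step 1, $R_\T\le M^\alpha(K)$.

\proofpart{4}{Constructing smooth measures}
Apply Lemma \ref{L:split} to $b_I=(v_I-1)_+$ in each grid. The resulting bounded martingale converges to a function $u^\alpha$ with $0\le u^\alpha\le(\log\rho-1)_+$. By \eqref{E:incr}, its Haar coefficients satisfy $|c_J|\lesssim w(|J|)/\rho_J$. The average $u=\int_0^1u^\alpha d\alpha$ vanishes near $K$, and $u_\T\ge\log\rho(0)-C$.

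Let $L$ be any arc, and put $\Lambda(t)=1+|\log(t/|L|)|$. If $J$ meets $L$, then \eqref{E:grad} gives $|\rho_J-\rho_L|\lesssim\Lambda(|J|)$. So both $\rho_J/\rho_L$ and $\rho_L/\rho_J$ are $O(\Lambda(|J|))$. By \eqref{E:haar},
\[
\Big|\int u\chi_L\,dm\Big|\lesssim\frac1{\rho_L}\sum_{t\text{ dyadic}}w(t)\Lambda(t)\min\{t,|L|^2/t\}\lesssim\frac{|L|w(|L|)}{\rho_L}.
\]
Up to a null set, a half $I$ of $L$ is the union of its maximal dyadic subarcs $J$, at most two of each length. Each has $u^\alpha_J\le b_J\le\log\rho_L+C\Lambda(|J|)$. Summing gives $u_I\le\log\rho_L+C$, that is, $1/\rho_L\lesssim e^{-u_I}$. Thus $cu\,dm$ is exponentially smooth for a small constant $c>0$, and $\log\gamma_w(K)\lesssim1+\Sigma_w(K)$.

\proofpart{5}{Approximation}
A uniform SA-set clearly has $\gamma_w(K)=\infty$. Conversely, if $\gamma_w(K)=\infty$, then $K\ne\T$ and $(1,0)$ is in the closure of the diagonal in $\B_0(w)\oplus C(K)$. Multiplication by a polynomial $p$ is bounded on this space, since $|f(z)|\le\|f\|_w\log(e/(1-|z|))$ and $w(t)\ge t^a$. So the closure contains $(p,0)$ and $(0,p)$, and Lavrentiev's theorem shows that it is the whole space.

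Finally, let $w=1$ and suppose that $K$ is not a uniform SA-set. By the Hahn--Banach theorem, some measure $\omega\ne0$ on $K$ satisfies $|\int Q\,d\omega|\le C\|Q\|_w$ for all polynomials. By Lemma \ref{L:dual} below, the anti-analytic part of $P[\omega]$ has area integrable derivative, so its conjugate lies in $H^1$. The F.~and M.~Riesz theorem shows that $\omega$ is absolutely continuous. It therefore gives a non-zero annihilator of $\Po_K$, and $K$ is not an SA-set.
\end{proof}

\section{The structural theorem}\label{S:main}

\subsection{Duality and boundary values}
Let $\An_w$ consist of those $h\in L^1(\T)$ for which $|\int Qh\,dm|\le C_h\|Q\|_w$ for all polynomials $Q$. Write $E_h=\{h\ne0\}$, and let $A'$ be the essential union of the sets $E_h$ with $h\in\An_w\cap L^1(E)$. The annihilator of $\Po_E$ is parametrized by these $h$. All of them vanish off $A'$, so the Hahn--Banach theorem gives, as in \cite{L},
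\begin{equation}\label{E:dec}
\Po_E=\Po_{A'}\oplus L^\infty(E\setminus A'),\qquad E\setminus A'\text{ is an SA-set}.
\end{equation}
Our main task is to prove that $A'=A$. The next lemma is standard, compare \cite[Lemma 3.1]{L}.

\begin{lemma}\label{L:dual}
If a measure $\omega$ on $\T$ satisfies $|\int Q\,d\omega|\le C\|Q\|_w$ for all polynomials, then $\int_\D|\bar\partial P[\omega](z)|\,w(1-|z|)\,dA(z)<\infty$.
\end{lemma}

\begin{proof}
For $|\psi|\le1$ with compact support in $\D$, the function
\[
q(\lambda)=\int_\D\frac{\lambda\,\psi(z)\,w(1-|z|)}{(1-\bar z\lambda)^2}\,dA(z)
\]
is holomorphic near $\overline\D$. With $y=1-|\lambda|$ we have $|q'(\lambda)|\lesssim\int_0^1w(t)(t+y)^{-2}dt\lesssim w(y)/y$, so $\|q\|_w\lesssim1$. Since $\int q\,d\omega=\int\psi\,\bar\partial P[\omega]\,w(1-|z|)\,dA$, it remains to take the supremum over $\psi$.
\end{proof}

Fix $h\in\An_w$ and put $H=P[h]$. For a function $B\ge0$ on $\D$, consider the Green potential
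\[
U_B(\lambda)=\frac2\pi\int_\D\log\Big|\frac{1-\bar\lambda z}{z-\lambda}\Big|\,B(z)\frac{w(1-|z|)}{1-|z|}\,|\bar\partial H(z)|\,dA(z).
\]
If $f\in H^\infty$ and $(1-|z|)|f'(z)|\le B(z)w(1-|z|)$, then
\begin{equation}\label{E:green}
|f(\lambda)H(\lambda)-P[fh](\lambda)|\le U_B(\lambda),\qquad\lambda\in\D.
\end{equation}
To see this, apply Green's formula in $r\D$ to $fH$, whose Laplacian is $4f'\bar\partial H$. The Green function of $r\D$ is at most that of $\D$, and $(fH)(r\,\cdot)\to fh$ in $L^1(\T)$ as $r\to1$.

Littlewood's theorem \cite{Lit} states that the Green potential of a positive measure against which $1-|z|$ is integrable has radial limit zero a.e. By Lemma \ref{L:dual}, it applies to $U_1$. By Lemma \ref{L:synth} and Fubini's theorem, it also applies to $U_{B_\alpha}$ for almost every $\alpha$. Note that $U_1$ is finite everywhere, as its density is locally bounded.

\begin{prop}\label{P:limits}
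If $(f,f^*)\in\Po_{A'}$, then $f$ has non-tangential limit $f^*$ a.e.\ on $A'$.
\end{prop}

\begin{proof}
Let $h\in\An_w\cap L^1(E)$. Inequality \eqref{E:green} for polynomials passes to the closure, giving $|fH-P[f^*h]|\le[f]_wU_1$. Hence $f$ has radial limit $f^*$ a.e.\ on $E_h$. By the Lehto--Virtanen theorem, a radial limit of a Bloch function is a non-tangential limit, see \cite[Chapter 4]{Pom}. Countably many sets $E_h$ cover almost all of $A'$.
\end{proof}

\subsection{A Jensen inequality}
The following inequality explains the name of our sets.

\begin{prop}\label{P:jensen}
If $F$ is a $w$-Jensen set, then there is a probability measure $\nu$ equivalent to $1_F\,dm$ such that, for all polynomials $Q$,
\begin{equation}\label{E:jensen}
\log|Q(0)|\le C_F+\int\log\big(|Q|+[Q]_w\big)\,d\nu.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu$ be given by Lemma \ref{L:tree} for the tree of $F$. By homogeneity, assume that $[Q]_w=1$. With $v_I$ from Lemma \ref{L:analysis} and $\mu$ from \eqref{J1}, put
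\[
X(I)=\big(\nu(I)v_I-\mu(I)\big)_+.
\]
At an unforced step, \eqref{E:sub} gives $X(I)\le X(I_+)+X(I_-)$. Consider a forced step from $\widehat J$ to the sibling $J'$ of a gap $J$. Both arcs have $\nu$-mass $\ell_J$. Either $X(\widehat J)=0$ or $v_{\widehat J}>\mu(\widehat J)/\ell_J$, so \eqref{E:incr} gives
\[
X(\widehat J)\le X(J')+C\ell_Jw(|J|)\exp\big(-\mu(\widehat J)/\ell_J\big).
\]
Sum these inequalities down to generation $n$. By \eqref{J1} and \eqref{E:sub},
\[
v_\T-\mu(\T)\le C_F+\sum_{|I|=2^{-n}}\frac{\nu(I)}{|I|}\int_I\log\rho\,dm.
\]
The last sum tends to $\int\log\rho\,d\nu$, and $\rho\le1+|Q|$.
\end{proof}

\begin{lemma}\label{L:inside}
Suppose that $E$ almost contains $F$, and that \eqref{E:jensen} holds for a probability measure $\nu$ equivalent to $1_F\,dm$. Then $A'$ almost contains $F$.
\end{lemma}

\begin{proof}
By \eqref{E:dec}, $(1,1_{A'})\in\Po_E$. Restriction from $L^\infty(E)$ to $L^1(\nu)$ is weak-star to weak continuous. By convexity, there are polynomials with $\|Q_n-1\|_w\to0$ and $Q_n\to1_{A'}$ in $L^1(\nu)$. If $\nu(F\setminus A')>0$, then concavity of the logarithm shows that the right side of \eqref{E:jensen} tends to $-\infty$. The left side tends to $0$, a contradiction.
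\end{proof}

\subsection{Main construction}
Fix $h\in\An_w$, and a grid $\Dy=\Dy^\alpha$ for which $U=U_{B_\alpha}$ has radial limit zero a.e. We shall cover $E_h$ by Jensen sets.

Call $I\in\Dy$ \emph{controlled} if $|I\cap E_h|\ge|I|/2$ and there is $\kappa\ge0$ in $L^1(I\cap E_h)$, with $\int\kappa\,dm\le3$, such that
\begin{equation}\label{E:control}
M[G](I)\le C_1+\int_IG\kappa\,dm
\end{equation}
for all finite step functions $G\ge1$. The constant $C_1$ is fixed in the next proof.

\begin{lemma}\label{L:control}
For a.e.\ $\zeta\in E_h$, all sufficiently small dyadic arcs containing $\zeta$ are controlled.
\end{lemma}

\begin{proof}
By Egorov's theorem, almost every $\zeta\in E_h$ is a density point of a set $Z$ on which $U(r\,\cdot)\to0$ uniformly. We may also assume that $\zeta$ is a Lebesgue point of $h$ and a density point of $E_h$. Multiplying $h$ by a constant, we take $h(\zeta)=1$.

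For small $I\ni\zeta$, choose $\xi\in Z$ in the middle third of $I$, and put $z=(1-\eta|I|)\xi$. Here $\eta>0$ is an absolute constant such that $\int_{\T\setminus I}P_z\,dm\le1/8$. As $I$ shrinks, $z$ tends to $\zeta$ non-tangentially. Thus, for all small $I$,
\[
P[|h-1|](z)\le1/8,\qquad U(z)\le1.
\]
Given $G$, put $R=M[G](I)$. Take $u$ from Lemma \ref{L:adm} with $I_0=I$, and let $f$ be its outer function. Only subarcs $J$ of $I$ occur in the Haar expansion of $u$, and $|c_J|\le2(1+2l)/R$ when $|J|=2^{-l}|I|$. By \eqref{E:kernel}, $|P[u](z)-\log R|\le C/R$, whence $|f(z)|\ge R-C$. On the circle, $|f|\le G$ on $I$ and $|f|=R$ elsewhere. So \eqref{E:green} yields
\[
\tfrac78(R-C)\le|f(z)H(z)|\le\int_IG|h|P_z\,dm+\tfrac14R+1.
\]
This gives \eqref{E:control} with $\kappa=2|h|P_z1_I$ and an absolute constant $C_1>0$.
\end{proof}

Put $\beta=\log(C_1+12)>2$. Call $I\in\Dy$ \emph{good} if the uncontrolled dyadic arcs contained in $I$ cover a set of measure at most $|I|/(2\beta)$. For a.e.\ $\zeta\in E_h$, all small arcs containing $\zeta$ are good. To see this, apply the density theorem, for each $n$, to the set of points all of whose arcs of generation at least $n$ are controlled. These sets exhaust $E_h$ by Lemma \ref{L:control}.

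\begin{prop}\label{P:construct}
For every good arc $I_0$, there is a $w$-Jensen set $F$ of the grid $\Dy$, almost contained in $E_h$, with $|F\cap I_0|\ge|I_0|/2$.
\end{prop}

\begin{proof}
We build a tree, together with finite numbers $b_I\ge0$ on it, such that
\begin{equation}\label{E:super}
\begin{aligned}
2b_I&\ge b_{I_+}+b_{I_-}&&\text{if both halves of $I$ are kept},\\
e^{b_I}&\ge e^{b_{I'}}+w(|I|)&&\text{if only the half $I'$ is kept}.
\end{aligned}
\end{equation}
Two kinds of stages alternate.

\proofpart{1}{A free stage, starting from a good arc $I$}
Consider the maximal dyadic arcs $L\subseteq I$ having an uncontrolled half, and let $Y$ be their union. Then $|Y|\le|I|/\beta$, and each $L$ is controlled by maximality. Starting from $I$, keep both halves of every arc until one of the arcs $L$ is reached. Put $b_J=\beta|J\cap Y|/|J|$ on the arcs of this stage. This is a martingale with $b_I\le1$ and $b_L=\beta$. Every arc of this stage is controlled.

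\proofpart{2}{A steering stage, starting from a controlled arc $L$}
Call the maximal good arcs strictly inside $L$ \emph{targets}. They cover almost all of $L\cap E_h$. Let $\tau(\zeta)$ be the generation of the target containing $\zeta$, with $\tau=\infty$ if there is none. Let $\kappa$ be the density in \eqref{E:control} for $L$. Since $\tau$ is finite $\kappa\,dm$-a.e., there is a non-decreasing unbounded $\psi:\mathbb N\to[3,\infty)$ with $\int\psi(\tau)\kappa\,dm\le12$.

The step functions $G_n=\psi(\min(\tau,n))$ increase with $n$. The limit $M=\lim_nM[G_n]$ satisfies the recursion \eqref{E:rec}, and $M(L)\le C_1+12=e^\beta$. Starting from $L$, keep both halves of $J$ if $M(J)=\sqrt{M(J_+)M(J_-)}$. Otherwise keep only a half on which $M$ is least. Stop upon reaching a target.

On the arcs of this stage, $b=\log M$ is finite, exceeds $1$, and satisfies \eqref{E:super}. If such an arc $J$ has generation $n$ and is not a target, then $\tau>n$ on $J$. Therefore
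\begin{equation}\label{E:escape}
b_J\ge\log\psi(n).
\end{equation}

\proofpart{3}{Joining the stages}
Begin with the chain of forced steps from $\T$ to $I_0$, on which we let $e^b$ be $3$ plus the number of remaining steps. Start a free stage at $I_0$. Then start a steering stage at each terminal arc of a free stage, and a free stage at each target. At a junction, use the value of $b$ from the earlier stage. It is at least the value from the later stage, so \eqref{E:super} holds throughout.

Along the random walk, $b$ is a non-negative supermartingale, and hence is bounded almost surely. By \eqref{E:escape}, every steering stage ends almost surely. Each free stage lasts forever with conditional probability at least $1-1/\beta>1/2$. So the walk almost surely enters a free stage that it never leaves, and $N<\infty$.

Lemma \ref{L:tree} now gives a compact set $F$ satisfying \eqref{J2}. The first free stage shows that $|F\cap I_0|\ge|I_0|/2$. At almost every point of $F$, all small dyadic arcs are controlled, so $E_h$ has lower dyadic density at least $1/2$ there. Hence $|F\setminus E_h|=0$.

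\proofpart{4}{Verifying \eqref{J1}}
Put $\lambda(I)=\nu(I)b_I$ on the tree and $\lambda(I)=0$ off it. By \eqref{E:super}, the defects $\lambda(I)-\lambda(I_+)-\lambda(I_-)$ are non-negative, and so their sum is at most $b_\T$. If $J$ is a gap with sibling $J'$, then the defect at $\widehat J$ is
\[
\ell_J(b_{\widehat J}-b_{J'})\ge\ell_J\big(1-e^{b_{J'}-b_{\widehat J}}\big)\ge\ell_Jw(|J|)\exp\big(-\lambda(\widehat J)/\ell_J\big).
\]
The rules $\mu(\T)=\lambda(\T)$, $\mu(I_-)=\lambda(I_-)$ and $\mu(I_+)=\mu(I)-\lambda(I_-)$ define a mass distribution $\mu\ge\lambda$. It satisfies \eqref{J1}.
\end{proof}

\subsection{Proofs of the structural theorem and its corollary}

\begin{proof}[Proof of Theorem \ref{T:main}]
We work modulo null sets. Proposition \ref{P:jensen} and Lemma \ref{L:inside} give $A\subseteq A'$. Write $A'$ as a countable union of sets $E_h$. For almost every $\alpha$, Proposition \ref{P:construct} applies in $\Dy^\alpha$ to all these $h$. The union of the countably many resulting Jensen sets has lower dyadic density at least $1/2$ at almost every point of $A'$, so it contains $A'$. Thus $A=A'$, and the theorem follows from \eqref{E:dec} and Proposition \ref{P:limits}.
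\end{proof}

\begin{proof}[Proof of Corollary \ref{C:KO}]
Theorem \ref{T:main}(i) shows that (i) implies (ii). Theorem \ref{T:main}(ii) and Privalov's uniqueness theorem show that (ii) implies (iii). Clearly (iii) implies (i).

For the last statement, assume that $[Q_n]_w\le1$, and take $0\ne h\in\An_w\cap L^1(E)$. By \eqref{E:green}, $\limsup_n|Q_nH|\le U_1$ in $\D$. So $(Q_n)$ is bounded at some point, and hence locally bounded. Any subsequential limit $f$ is a Bloch function with $|fH|\le U_1$. As in Proposition \ref{P:limits}, it has non-tangential limit zero a.e.\ on $E_h$. Therefore $f=0$.
\end{proof}

\section{Sharp entropy conditions}\label{S:entropy}

\subsection{A polynomial building block}
The existence proof in \cite{L} uses the inner functions of \cite{AAN}. We need a substitute that works at a prescribed scale. Its construction is in the spirit of Riesz products and of Kahane's martingale construction \cite{Kah}.

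\begin{lemma}\label{L:block}
Let $0<\delta<1$, and suppose that $s=\sigma(t)$ exceeds a constant depending only on $w$. Then there are a polynomial $g$ and an open set $O\subseteq\T$, whose components have length at least $t$, such that
\begin{gather*}
g(0)=\delta,\qquad 0\le\Re g\le1\text{ on }\overline\D,\qquad[g]_w\lesssim s^{-1/4},\\
\Re g\le s^{-1/5}\text{ on }\T\setminus O,\qquad|O|\le2\delta+s^{-1/5}.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $n$ with $8^{-n}\le t<8^{1-n}$. Put $w_i=w(8^{-i})$ and $\varepsilon=s^{-1/4}$, and note that $\sum_{i<n}w_i^2\gtrsim s$. Define functions on $\T$ by
\[
u_0=\delta,\qquad p_i=\varepsilon w_i\,u_i(1-u_i)\,\zeta^{8^i},\qquad u_{i+1}=u_i+\Re p_i.
\]
By induction, $0<u_i<1$ and $u_i$ is a trigonometric polynomial of degree at most $8^i/6$. So $p_i$ is an analytic polynomial with spectrum in $[\frac238^i,\frac438^i]$ and $|p_i|\le\varepsilon w_i$. Let $g=\delta+\sum_{i<n}p_i$, so that $\Re g=u_n$ on $\T$. Bernstein's inequality and the Schwarz lemma give, with $y=1-|z|$,
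\[
|g'(z)|\lesssim\varepsilon\sum_{i<n}8^iw_ie^{-8^iy/2}\lesssim\varepsilon\min\{w(y)/y,\ 1/t\}.
\]
Put $e_i=\int u_i(1-u_i)\,dm$. Since $\Re p_i$ is orthogonal to $1$ and to $u_i$,
\[
e_i-e_{i+1}=\tfrac12\int|p_i|^2dm\ge\tfrac12\varepsilon^2w_i^2e_i^2.
\]
Thus $1/e_{i+1}\ge1/e_i+\varepsilon^2w_i^2/2$, and $e_n\lesssim s^{-1/2}$.

Let $O$ be the union of the open arcs of length $t$ centred at points where $u_n>s^{-1/5}$. The oscillation of $u_n$ on such an arc is $O(\varepsilon)$, so $u_n>s^{-1/5}/2$ on $O$. Treating the sets $\{u_n>1/2\}$ and $\{u_n\le1/2\}$ separately, we get $|O|\le2\delta+4s^{1/5}e_n\le2\delta+s^{-1/5}$.
\end{proof}

If the sets $O_j$ arise from this lemma at scales $t_j$, then the complementary arcs $I_k$ of $K=\T\setminus\bigcup_jO_j$ satisfy
\begin{equation}\label{E:entsum}
\sum_k|I_k|\phi(|I_k|)\le\sum_j|O_j|\phi(t_j),
\end{equation}
because each point of $O_j$ lies in an arc $I_k$ of length at least $t_j$.

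\subsection{The critical gauge}

\begin{proof}[Proof of Theorem \ref{T:entropy}]
We treat the three statements in turn.

\proofpart{1}{Statement (i)}
We may assume that $|K|>0$ and $\phi=\log\sigma$. Let $J$ run over the maximal dyadic arcs disjoint from $K$. A complementary arc contains at most two of each length, and $\sigma(2^{-i}t)\le\sigma(t)+i$. Hence $\sum_J|J|\log\sigma(|J|)<\infty$.

Let $[Q]_w=1$ and $q=Q-Q(0)$. The Littlewood--Paley formula and the Hardy--Littlewood maximal theorem give $\int\sup_{r'\le r}|q(r'\zeta)|^2dm\lesssim\sigma(1-r)$. Splitting the radii according to $2^i\le\sigma(1-r)<2^{i+1}$, we see that
\[
q^\sharp(\zeta)=\sup_{0\le r<1}\frac{|q(r\zeta)|}{\sigma(1-r)}
\]
satisfies $\|q^\sharp\|_{L^2}\lesssim1$. For $\zeta\in J$ we have $\rho_J\lesssim\rho(0)\sigma(|J|)(1+q^\sharp(\zeta))$. Lemma \ref{L:analysis} therefore gives
\[
\sum_J|J|v_J\le(1-|K|)\log\rho(0)+C_K.
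\]
Now stop the submartingale $v$ at the arcs $J$ or at generation $n$, whichever comes first, and let $n\to\infty$. By \eqref{E:sub},
\[
\log\rho(0)-C\le v_\T\le\int_K\log\rho\,dm+\sum_J|J|v_J.
\]
These two inequalities give \eqref{E:jensen} with $d\nu=1_K\,dm/|K|$. By Lemma \ref{L:inside} with $E=K$, and Proposition \ref{P:limits}, $K$ is a set of rigidity.

\proofpart{2}{Statement (ii)}
Fix a small $\eta>0$, and choose $t_j$, $j\ge1$, such that $s_j=\sigma(t_j)$ satisfies $\phi(t_j)\le\eta4^{-j}\log s_j$. Since $\phi\ge\phi(1)>0$, all $s_j$ are large and $s_j\to\infty$. Apply Lemma \ref{L:block} with $\delta_j=j/\log s_j$. Then $|O_j|\le3\delta_j$, so $\sum_j|O_j|\phi(t_j)\lesssim\eta$. By \eqref{E:entsum}, $K=\T\setminus\bigcup_jO_j$ has finite $\phi$-entropy, and $1-|K|\lesssim\eta/\phi(1)$. The entire functions
\[
f_j=\exp\big(\tfrac18(g_j-\delta_j)\log s_j\big)
\]
satisfy $f_j(0)=1$, $[f_j]_w\lesssim s_j^{-1/8}\log s_j$, and $|f_j|\lesssim e^{-j/8}$ on $K$. Hence $\gamma_w(K)=\infty$, and Theorem \ref{T:compact} applies.

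\proofpart{3}{Statement (iii)}
Choose integers $n_j\geq1$ with $n_{j+1}>n_j+j$ such that $t_j=2^{-n_j/2}$ satisfies $\phi(t_j)\ge4^j$. For each $j\ge1$, delete from every arc of generation $n_j$ its first subarc of generation $n_j+j+1$. Let $O_j$ be the union of these subarcs. The dyadic arcs contained in no deleted arc form a tree. Its walk makes a forced step from generation $n_j+j$ with probability $2^{-j}$, and makes no other forced steps. So $\sum_J\ell_J=1$, and Lemma \ref{L:tree} gives a $w$-Jensen set $K$. It is a set of rigidity by Theorem \ref{T:main}.

Suppose that $K$ almost contains a compact set $F$ with $|F|>0$. Remove from $\T$ the complementary arcs of $F$ of length at least $t_j$. What remains consists of at most $1/t_j$ arcs, of total length at least $|F|$. It therefore meets $O_j$ in measure at least $2^{-j-1}(|F|-2t_j)$. As $|F\cap O_j|=0$, almost all of this intersection lies in complementary arcs shorter than $t_j$. The $\phi$-entropy of $F$ is thus at least $2^{j-1}(|F|-2t_j)$ for every $j$, and so it is infinite.
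\end{proof}

\section{Removable sets}\label{S:rem}

Let $B^1$ be the special atom space. It consists of the sums $a_0+\sum_{n\geq1} a_n\chi_{L_n}/|L_n|$, where the $L_n$ are arbitrary arcs and $\sum|a_n|<\infty$. Equivalently, it consists of those $h\in L^1(\T)$ for which $\nabla P[h]$ is area integrable. In particular, it is stable under conjugation and under multiplication by $\zeta^{\pm1}$, and $B^1\subseteq\An_1$, see \cite[Section 3.2]{L}. By \cite[Theorem 2.4]{L}, a compact set $K\subseteq\T$ of positive measure is non-removable for $W^1_a$ if and only if it carries a non-zero $h\in B^1$. Multiplying by a suitable $c\zeta^n$ and taking the real part, we may then assume that
\begin{equation}\label{E:h}
h\in B^1\cap L^1(K)\text{ is real},\qquad\int h\,dm=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:rem}]
Throughout, $w=1$.

\proofpart{1}{The characterization}
Suppose that $K$ almost contains a set $F$ as in the statement, so that $\sum_J\ell_J<\infty$. The density of the measure $\nu$ in Lemma \ref{L:tree} has Haar expansion $1+\sum_J\pm\ell_J\chi_{\widehat J}/|\widehat J|$. It belongs to $B^1$, so $K$ is non-removable.

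Conversely, take $h$ as in \eqref{E:h}. By \eqref{E:haar}, there is a grid in which $V=\sum_I|\int h\chi_I\,dm|$ is finite. On the arcs of generation at least $n$, let $b^n_I$ be $0$ or $\infty$ according as the ancestor of generation $n$ meets $K$ or not. For larger arcs put
\[
b^n_I=\min\Big\{\tfrac12(b^n_{I_+}+b^n_{I_-}),\ 1+\min_\pm b^n_{I_\pm}\Big\}.
\]
Lemma \ref{L:split} gives a step function $u$ that vanishes on $K$, with $u_\T=b^n_\T$ and $|c_I|\le1$. Since $\int uh\,dm=0$, its Haar expansion gives $b^n_\T\le V$.

The increasing limit $b=\lim_nb^n$ satisfies the same recursion. Starting from $\T$, keep both halves of $I$ when $b_I$ is the average of their values, and otherwise keep a half on which $b$ is least. On the resulting tree $b$ is finite, so all its arcs meet $K$. The defect of $\nu(I)b_I$ is $\ell_J$ at $I=\widehat J$ and zero elsewhere. Hence $\sum_J\ell_J\le V$, and Lemma \ref{L:tree} gives the required set.

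\proofpart{2}{A removable set of rigidity}
Apply Lemma \ref{L:block} with $\delta_j=s_j^{-1/8}$, where $s_j=\sigma(t_j)\geq e$ grows so quickly that $3\sum_j\delta_j\log s_j<1$. By \eqref{E:entsum}, $K=\T\setminus\bigcup_jO_j$ has positive measure and finite $\log\sigma$-entropy. It is a set of rigidity by Theorem \ref{T:entropy}(i). If $h$ satisfied \eqref{E:h}, then
\[
s_j^{-1/8}=\Re\int(\delta_j-g_j)h\,dm+\int_K(\Re g_j)h\,dm\le C_h\big(s_j^{-1/4}+s_j^{-1/5}\big).
\]
This fails for large $j$, so $K$ is removable.
\end{proof}

\end{document}
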